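\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\pf}{pf}
\DeclareMathOperator{\PM}{PerfMatch}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\cross}{cr}
\DeclareMathOperator{\rk}{rk}
\newcommand{\pfC}{\pf_{\mathbb C}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\F}{\mathbb F}

\title{A Trichotomy for the Pfaffian Number\\ of Minor-Closed Graph Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
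The Pfaffian number of a graph is the least number of orientations whose
Pfaffians have its perfect-matching polynomial as a linear combination.
Pant and Singh showed that disjoint copies of \(K_{3,3}\) force this number
to be exponential. We find a second obstruction, and prove that in
minor-closed classes nothing else causes superpolynomial growth. In every
proper minor-closed class, the largest Pfaffian number of a graph with at
most \(n\) vertices is \(2^{\Theta(n)}\), \(2^{\Theta(\sqrt n)}\), or
\(n^{O(1)}\). The first case occurs when the class contains all disjoint
unions of copies of \(K_{3,3}\). The second occurs when it does not, but
contains all projective-planar graphs. In particular, the Pfaffian number
is unbounded on every non-orientable surface, so the imaginary weights in
Tesler's formula for these surfaces cannot be replaced by signs. If complex
edge weights are allowed, the middle case disappears, and disjoint copies
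of \(K_{3,3}\) are the only obstruction.
\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. We write \(\cM(G)\) for the set
of perfect matchings of a graph \(G\), and \(G^{\sqcup r}\) for the disjoint
union of \(r\) copies of \(G\). Given a variable \(x_e\) for each edge, the
\emph{perfect-matching polynomial} is
\[
    \PM(G)=\sum_{M\in\cM(G)}\prod_{e\in M}x_e .
\]
For a bipartite graph this is a permanent. An orientation \(D\) of \(G\)
defines a skew-symmetric matrix \(A_D\), in which an edge \(e\) directed
from \(u\) to \(v\) contributes \(x_e\) in position \((u,v)\) and \(-x_e\)
in position \((v,u)\). Its Pfaffian can be evaluated in polynomial time, and
has the expansion
\[
    \Pf(A_D)=\sum_{M\in\cM(G)}\sign_D(M)\prod_{e\in M}x_e,
    \qquad \sign_D(M)\in\{\pm1\}.
\]
The \emph{Pfaffian number} \(\pf(G)\) is the least \(k\ge1\) for which
\(\PM(G)\) is a real linear combination of \(k\) such Pfaffians. A graph
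with \(\pf(G)=1\) is \emph{Pfaffian}.

The classical theorems about this parameter are upper bounds for
minor-closed classes. Kasteleyn~\cite{Kasteleyn} proved that planar graphs
are Pfaffian. Little~\cite{Little} extended this to \emph{\(K_{3,3}\)-free}
graphs, by which we mean graphs with no subdivision of \(K_{3,3}\), or
equivalently with no \(K_{3,3}\) minor. Galluccio and Loebl~\cite{GL} and
Tesler~\cite{Tesler} proved that
\begin{equation}\label{eq:GLT}
    \pf(G)\le 4^{\gamma(G)},
\end{equation}
where \(\gamma(G)\) is the orientable genus.

Tesler also gave a formula for non-orientable surfaces; see also
Cimasoni~\cite{Cimasoni}. In that formula some variables are multiplied by
\(\sqrt{-1}\), so it bounds a different parameter. Let \(\pfC(G)\) be the
least \(k\ge1\) for which \(\PM(G)\) is a complex linear combination of
\(k\) polynomials, each obtained from some \(\Pf(A_D)\) by multiplying the
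variables by nonzero complex constants. Then \(\pfC(G)\le\pf(G)\), and
Tesler's theorem gives
\begin{equation}\label{eq:Tesler}
    \pfC(G)\le 2^h \quad\text{if \(G\) has Euler genus at most \(h\).}
\end{equation}

Lower bounds came later. Small values of \(\pf\) were studied
in~\cite{Norine,ML,PSodd}. Loebl and Masbaum~\cite{LM} proved that \(4^g\)
Pfaffians are needed for the Ising partition function of a graph of genus
\(g\), within a restricted family of orientations. Junchaya, Miranda, and
Lucchesi~\cite{JML} proved that \(\pf\) is unbounded. Pant and
Singh~\cite{PS} then obtained the exponential bound
\begin{equation}\label{eq:PS}
    \pf(K_{3,3}^{\sqcup r})\ge(8/3)^r ,
\end{equation}
and transferred it to other graphs that contain many disjoint copies of
\(K_{3,3}\).

These results raise the question of how far the Pfaffian method reaches.
For which classes do polynomially many Pfaffians suffice, and are disjoint
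copies of \(K_{3,3}\) the only reason for needing more? The algorithmic
analogue was settled by Thilikos and Wiederrecht~\cite{TW}, who determined
the minor-closed classes on which counting perfect matchings is polynomial
and those on which it is \(\#P\)-complete. The answer for Pfaffians must be
different, since counting is trivial for the graphs in~\eqref{eq:PS}.

We answer the question for all minor-closed classes, and more generally for
all classes closed under topological minors. A nonempty class \(\cC\) is
\emph{proper} if it omits some graph. Put
\[
    \pf(\cC,n):=\max\{\pf(G):G\in\cC,\ |V(G)|\le n\},
\]
and define \(\pfC(\cC,n)\) in the same way. Implicit constants may depend on
\(\cC\).

\begin{theorem}\label{thm:main}
Let \(\cC\) be a proper class of graphs closed under topological minors.
\begin{enumerate}
\item[(i)] If \(\cC\) contains \(K_{3,3}^{\sqcup r}\) for every \(r\), then
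\(\pf(\cC,n)=2^{\Theta(n)}\).
\item[(ii)] If \(\cC\) omits some \(K_{3,3}^{\sqcup r}\) but contains every
cubic projective-planar graph, then \(\pf(\cC,n)=2^{\Theta(\sqrt n)}\).
\item[(iii)] In all other cases \(\pf(\cC,n)=n^{O(1)}\). If in addition
\(\cC\) has bounded degree, then \(\pf(\cC,n)=O(1)\).
\end{enumerate}
\end{theorem}

Every projective-planar graph is a minor of a cubic one, so for minor-closed
classes the word ``cubic'' can be dropped. The lower bounds in (i) and (ii)
are witnessed by bipartite graphs. The theorem therefore holds also for the
bipartite members of \(\cC\), where it counts the signed determinants needed
to express a permanent.

The lower bound in (ii) comes from a new obstruction. A projective-planar
graph never has two disjoint nonplanar subgraphs, so~\eqref{eq:PS} gives
only a constant bound for it.

\begin{theorem}\label{thm:projective}
For every odd \(m\ge3\), there is a connected cubic bipartite
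projective-planar graph \(G_m\) on \(16m(m-1)\) vertices such that
\[
    \pf(G_m)\ge2^{m-1}
    \qquad\text{and}\qquad
    \pfC(G_m)\le2 .
\]
\end{theorem}

Projective-planar graphs were known to have unbounded orientable genus
(see~\cite{FHRR}). This alone gives no lower bound, because \(K_{3,3}\)-free
graphs also have unbounded genus. We obtain two converses to~\eqref{eq:GLT}.

\begin{corollary}\label{cor:converse}
\begin{enumerate}
\item[(a)] The graphs embeddable in a given closed surface have bounded
Pfaffian number if and only if the surface is orientable. On every
non-orientable surface the growth rate is \(2^{\Theta(\sqrt n)}\).
\item[(b)] A class of graphs of maximum degree at most three that is closed
under topological minors has bounded Pfaffian number if and only if it has
bounded orientable genus.
\end{enumerate}
\end{corollary}

With complex weights, the obstruction of Pant and Singh remains and is the
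only one.

\begin{theorem}\label{thm:complex}
Let \(\cC\) be a proper class of graphs closed under topological minors. If
\(\cC\) contains \(K_{3,3}^{\sqcup r}\) for every \(r\), then
\(\pfC(\cC,n)=2^{\Theta(n)}\). Otherwise \(\pfC(\cC,n)=n^{O(1)}\).
\end{theorem}

The upper bounds need a description of the graphs without \(r\) disjoint
subdivisions of \(K_{3,3}\). Robertson and Seymour~\cite{RSK} described the
graphs without many disjoint nonplanar subgraphs. Our graphs may contain
arbitrarily many disjoint copies of \(K_5\). We show that, after deleting
boundedly many vertices, all but boundedly many of these can be removed
along cuts of order at most two, at no cost in Pfaffians.

Section~\ref{sec:prelim} collects reductions for the Pfaffian number and
facts about surfaces. Section~\ref{sec:lower} proves the lower bounds, and
Section~\ref{sec:structure} proves the structure theorem.
Section~\ref{sec:consequences} combines them.

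\section{Preliminaries}\label{sec:prelim}

\subsection{Characters and reductions}

We identify a perfect matching \(M\) with its incidence vector \((M_e)\). A
\emph{character} is a function \(\chi(M)=\prod_{e\in M}w_e\) on \(\cM(G)\),
where all \(w_e\in\mathbb C\setminus\{0\}\). It is a \emph{sign character}
if all \(w_e\in\{\pm1\}\). Both kinds are closed under products. In a
drawing of \(G\) in the plane, the edges are simple arcs in general
position, and \(\cross(M)\) is the number of crossings among the edges of
\(M\).

\begin{lemma}\label{lem:characters}
Let \(f=\sign_D\) for some orientation \(D\) of \(G\), or let
\(f=(-1)^{\cross}\) for some drawing of \(G\). Then \(\pf(G)\) is the least
\(k\ge1\) such that \(f\) is a real linear combination of \(k\) sign
characters. Likewise, \(\pfC(G)\) is the least \(k\ge1\) such that \(f\) is a
complex linear combination of \(k\) characters.
\end{lemma}

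\begin{proof}
Replacing each \(x_e\) by \(w_ex_e\) turns the coefficient \(\sign_D(M)\)
into \(\sign_D(M)\chi(M)\), and reversing an edge is the case \(w_e=-1\).
The identity \(1=\sum_i\lambda_i\sign_D\chi_i\) is equivalent to
\(\sign_D=\sum_i\lambda_i\chi_i\). Finally, Tesler~\cite{Tesler} showed that
for every drawing there are an orientation \(D\) and a constant
\(\varepsilon=\pm1\) with \(\sign_D=\varepsilon(-1)^{\cross}\).
\end{proof}

For the rest of this subsection, \(\phi\) denotes either \(\pf\) or
\(\pfC\). Note that \(\phi(G)=1\) if \(G\) has no perfect matching.

\begin{lemma}\label{lem:vertex}
If \(v\) is not an isolated vertex of \(G\), then
\(\phi(G)\le2\sum_{uv\in E(G)}\phi(G-u-v)\).
\end{lemma}

\begin{proof}
Fix a drawing and an edge \(e=uv\). On the matchings containing \(e\), the
function \((-1)^{\cross(M)}\) equals \((-1)^{\cross(M-e)}\) times the sign
character that counts crossings with \(e\). The indicator of \(e\in M\) is
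\(\frac12(1-(-1)^{M_e})\), a combination of two sign characters. Multiply by
this indicator and sum over the edges at \(v\).
\end{proof}

For \(P\subseteq V(G)\), let \(N(P)\) be the set of vertices outside \(P\)
with a neighbor in \(P\). Suppose that \(P\ne\emptyset\), that \(G[P]\) is
connected, and that \(|N(P)|\le2\). Let \(G^+\) be obtained from \(G\) by
making \(N(P)\) a clique. If \(G^+[P\cup N(P)]\) is \(K_{3,3}\)-free, we
call \(G^+-P\) a \emph{reduction} of \(G\). We say that \(G\) \emph{reduces
to} \(H\) if \(H\) is obtained by a possibly empty sequence of reductions.
The following properties are immediate for one reduction, and follow for a
sequence by induction.
\begin{enumerate}
\item[(R1)] \(G\) contains a subdivision of \(H\) in which every vertex of
\(H\) represents itself.
\item[(R2)] \(G-X\) reduces to \(H-X\) for every \(X\subseteq V(H)\).
\end{enumerate}
Let \(\phi^*(G)\) be the supremum of \(\phi\) over all subgraphs of
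subdivisions of \(G\). The bounds~\eqref{eq:GLT} and~\eqref{eq:Tesler} hold
for \(\pf^*\) and \(\pfC^*\) as well.

\begin{lemma}\label{lem:reduction}
If \(H\) is a reduction of \(G\), then \(\phi^*(G)\le\phi^*(H)\).
\end{lemma}

\begin{proof}
Write \(H=G^+-P\). Let \(S\) be a subgraph of a subdivision of \(G\), and
assume that \(S\) has a perfect matching. Write \(S\) as an edge-disjoint
union \(S_1\cup S_2\), where \(S_1\) is the part of \(S\) lying in the
subdivision of \(G[P\cup N(P)]\), and
\[
    V(S_1)\cap V(S_2)=T:=N(P)\cap V(S).
\]
Put \(I=V(S_1)\setminus T\). For \(M\in\cM(S)\), let \(T_M\) be the set of
vertices of \(T\) covered by \(M\cap E(S_1)\). Then
\(|T_M|\equiv|I|\pmod2\).

If \(|T|\le1\), then \(T_M\) does not depend on \(M\). After deleting the
edges that lie in no perfect matching, \(S\) is the disjoint union of a
\(K_{3,3}\)-free graph and a subgraph \(S'\) of \(S_2\). Draw these two
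graphs apart. Little's theorem and Lemma~\ref{lem:characters} give
\(\phi(S)\le\phi(S')\le\phi^*(H)\).

Now let \(T=\{u,v\}\). Take a new \(u\)--\(v\) path \(R\) with one inner
vertex if \(|I|\) is odd, and two if \(|I|\) is even. For each
\(T'\subseteq T\) with \(|T'|\equiv|I|\pmod 2\), a unique matching \(R(T')\)
of \(R\) covers exactly \(T'\) and the inner vertices. Thus
\[
    M_1=(M\cap E(S_1))\cup R(T\setminus T_M),
    \qquad
    M_2=(M\cap E(S_2))\cup R(T_M)
\]
are perfect matchings of \(S_1\cup R\) and \(S_2\cup R\). The indicator of
\(u\in T_M\) is the sum of \(M_e\) over the edges of \(S_1\) at \(u\), and
similarly for \(v\). So every coordinate of \(M_1\) and \(M_2\) is an affine
function of \(M\) with integer coefficients. Hence a character of \(M_1\) or
\(M_2\) is a constant multiple of a character of \(M\), and the same holds
for sign characters.

Draw \(R\) on a horizontal line, with \(S_1\) above it and \(S_2\) below it.
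Then \(\cross(M)=\cross(M_1)+\cross(M_2)\), and therefore
\[
    \phi(S)\le\phi(S_1\cup R)\,\phi(S_2\cup R).
\]
The graph \(S_1\cup R\) is a subgraph of a subdivision of
\(G^+[P\cup N(P)]\) with the edge \(uv\) doubled. It is \(K_{3,3}\)-free, so
the first factor is \(1\). The graph \(S_2\cup R\) is a subgraph of a
subdivision of \(H\), so the second factor is at most \(\phi^*(H)\).
\end{proof}

\begin{proposition}\label{prop:upper}
Let \(G\) have maximum degree at most \(\Delta\), where \(\Delta\ge1\). If
\(G-X\) reduces to \(H\), then
\[
    \phi(G)\le(2\Delta)^{|X|}\phi^*(H).
\]
\end{proposition}

\begin{proof}
Applying Lemma~\ref{lem:vertex} to the vertices of \(X\) in turn gives
\(\phi(G)\le(2\Delta)^{|X|}\phi^*(G-X)\). Now use Lemma~\ref{lem:reduction}.
\end{proof}

\subsection{Surfaces}

We refer to~\cite{MT} for standard facts about embeddings, including the
additivity of Euler genus over components. In the proofs, surfaces are
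closed and may be disconnected. To \emph{cut} a surface is to cut it along a
noncontractible simple closed curve and cap the new boundary with discs. If
the components have Euler genera \(h_i\), a cut does not increase
\(\sum_ih_i\), and it strictly decreases \(\sum_i\max\{0,2h_i-1\}\). So a
surface of Euler genus \(h\) can be cut at most \(2h\) times.

The \emph{face-width} of an embedding is the least number of points in which
a noncontractible simple closed curve meets the graph. These points may be
taken to be vertices. We use two results about a fixed connected surface
\(\Sigma\) other than the sphere.
\begin{enumerate}
\item[(S1)] A triangulation of \(\Sigma\) with \(n\) vertices has a
noncontractible cycle of length \(O(\sqrt n)\)~\cite{AH}. Any embedding with
\(n\) vertices can be refined to a triangulation with \(O(n)\) vertices, so
it has face-width \(O(\sqrt n)\).
\item[(S2)] If a graph \(\Pi\) embeds in \(\Sigma\), then every graph
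embedded in \(\Sigma\) with sufficiently large face-width has a \(\Pi\)
minor~\cite{RS7}.
\end{enumerate}

\begin{lemma}\label{lem:surfaces}
Fix \(h\) and a projective-planar graph \(\Pi\). Let \(H\) have at most \(n\)
vertices and Euler genus at most \(h\).
\begin{enumerate}
\item[(a)] \(\gamma(H)=O(\sqrt n)\).
\item[(b)] If \(H\) has no \(\Pi\) minor, then \(\gamma(H-X)\le h\) for some
set \(X\) of \(O(1)\) vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) While some component of the surface is not a sphere, cut along a curve
given by (S1), splitting each of the \(O(\sqrt n)\) vertices on it in two.
After at most \(2h\) cuts the graph is planar. We recover \(H\) by
\(O(\sqrt n)\) identifications of two vertices. Each identification adds and
contracts one edge, so it raises the orientable genus by at most one.

(b) The graph \(\Pi\) embeds in every non-orientable surface. By (S2), a
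non-orientable component therefore has a noncontractible curve that meets
the graph in \(O(1)\) vertices. Delete these vertices and cut along the
curve. After at most \(2h\) such steps all components are orientable.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

\subsection{The projective plane}

We take \(m\) lines in the projective plane and replace each crossing by a
planar gadget. Each line will carry one bit \(z_i\), and the sign of a
matching will be a quadratic form in these bits. We then count Fourier
coefficients, as in the work of Loebl and Masbaum~\cite{LM} on quadratic
forms. The difficulty is that an orientation can imitate a term \(z_iz_j\)
inside a gadget. We design the gadget so that such an orientation is
annihilated by a random average with probability at least \(3/4\). Random
annihilation of terms is also the idea behind~\eqref{eq:PS}.

The gadget \(\Gamma\) is shown in Figure~\ref{fig:gadget}. It consists of two
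paths
\[
    a_1d_1a_2d_2a_3d_3a_4d_4,
    \qquad
    b_1c_1b_2c_2b_3c_3b_4c_4,
\]
four \(4\)-cycles \(a_j'b_j'c_j'd_j'\), called \emph{squares}, and the edges
\(a_ja_j'\), \(b_jb_j'\), \(c_jc_j'\), \(d_jd_j'\) for \(1\le j\le4\). Color
\(a_j,c_j,b_j',d_j'\) white and the other vertices black. This is a proper
coloring. The \emph{terminals} \(a_1,b_1,c_4,d_4\) have degree two and lie on
the outer face in this cyclic order. The other \(28\) vertices have degree
three.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95,
  wv/.style={circle,draw,fill=white,inner sep=0pt,minimum size=16pt,
             font=\scriptsize},
  bv/.style={circle,draw,fill=black!25,inner sep=0pt,minimum size=16pt,
             font=\scriptsize}]
\foreach \j in {1,2,3,4}{
  \node[wv] (a\j)  at (3*\j,3)     {$a_{\j}$};
  \node[bv] (d\j)  at (3*\j+1.5,3) {$d_{\j}$};
  \node[bv] (ap\j) at (3*\j,2)     {$a'_{\j}$};
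  \node[wv] (dp\j) at (3*\j+1.5,2) {$d'_{\j}$};
  \node[wv] (bp\j) at (3*\j,1)     {$b'_{\j}$};
  \node[bv] (cp\j) at (3*\j+1.5,1) {$c'_{\j}$};
  \node[bv] (b\j)  at (3*\j,0)     {$b_{\j}$};
  \node[wv] (c\j)  at (3*\j+1.5,0) {$c_{\j}$};
  \draw[very thick] (ap\j)--(bp\j)--(cp\j)--(dp\j)--(ap\j);
  \draw (ap\j)--(a\j)--(d\j)--(dp\j);
  \draw (bp\j)--(b\j)--(c\j)--(cp\j);
}
\draw (d1)--(a2) (d2)--(a3) (d3)--(a4) (c1)--(b2) (c2)--(b3) (c3)--(b4);
\draw[dashed] (a1)--(2,3) (b1)--(2,0) (d4)--(14.5,3) (c4)--(14.5,0);
\end{tikzpicture}
\caption{The gadget \(\Gamma\). One line passes from \(a_1\) to \(c_4\), and
the other from \(b_1\) to \(d_4\).}
\label{fig:gadget}
\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:projective}]
\emph{The graph.}
In the real projective plane, let \(L_i\), for \(i\in\mathbb Z/m\), be the
tangents to the unit circle at the vertices of an inscribed regular
\(m\)-gon. No two are parallel and no three are concurrent. The line \(L_i\)
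meets \(L_{i+t}\) at signed distance \(\tan(\pi t/m)\) from its point of
tangency. So its crossings occur in the cyclic order \(t=1,\dots,m-1\). Call
such a crossing \emph{white on \(L_i\)} if \(t\) is odd, and \emph{black on
\(L_i\)} otherwise. Since \(m\) is odd, the colors alternate around each
line, and each crossing is white on one of its two lines and black on the
other.

Replace a small disc around each crossing by a copy of \(\Gamma\). Attach the
line on which the crossing is white to \(a_1\) and \(c_4\), and the other
line to \(b_1\) and \(d_4\). The \(m-1\) arcs of each line become edges, each
joining a white terminal to a black one. The resulting graph \(G_m\) is
connected, cubic, bipartite, and projective-planar. It has
\(32\binom m2=16m(m-1)\) vertices.

Take a large disc containing all the gadgets. Exactly one arc \(e_i\) of each
\(L_i\) leaves this disc, and the ends of any two such arcs interlace on its
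boundary. Redraw these arcs outside the disc in the plane, so that every two
cross once. In this drawing,
\[
    \cross(M)=\sum_{i<j}M_{e_i}M_{e_j}=\binom s2,
    \qquad\text{where } s=\sum_iM_{e_i}.
\]
With \(\mathrm i=\sqrt{-1}\) we have
\((-1)^{\binom s2}=\frac{1-\mathrm i}2\,\mathrm i^s
+\frac{1+\mathrm i}2\,(-\mathrm i)^s\). Hence \(\pfC(G_m)\le2\).

\medskip\noindent
\emph{A family of matchings.}
In each gadget, independently and uniformly at random, declare one of the
four squares \emph{active}. If square \(j\) is active, the \emph{arms} of the
gadget are the four paths
\[
    a_1d_1\cdots a_ja_j',\qquad
    b_1c_1\cdots b_jb_j',\qquad
    c_4b_4\cdots c_jc_j',\qquad
    d_4a_4\cdots d_jd_j'.
\]
Each arm has an even number of vertices. The arms and the three inactive
squares partition the vertices of the gadget.

Given \(z\in\F_2^m\), build a perfect matching as follows. On each line
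\(L_i\) take every second arc, including \(e_i\) if and only if \(z_i=1\).
In each gadget this covers exactly one of \(a_1,c_4\) and exactly one of
\(b_1,d_4\). If the terminal of an arm is not covered, take the perfect
matching of the arm. If it is covered, take the perfect matching of the
inner vertices of the arm. This leaves uncovered one of \(a_j',c_j'\) and one
of \(b_j',d_j'\). These two vertices are adjacent, and we match them.
Finally, choose either of the two perfect matchings of each inactive square.

For a function \(f\) on \(\cM(G_m)\), let \(\bar f(z)\) be its average over
these last choices. The map \(f\mapsto\bar f\) is linear. Whichever squares
are active, it sends \((-1)^{\cross}\) to \((-1)^{\kappa}\), where
\(\kappa(z)=\sum_{i<j}z_iz_j\).

\medskip\noindent
\emph{Counting Fourier coefficients.}
For a real function \(g\) on \(\F_2^m\), let \(\|\hat g\|_0\) be the number
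of nonzero coefficients of \(g\) in the basis \((-1)^{\xi\cdot z}\). The
function
\[
    z\longmapsto\kappa(z+y)+\kappa(z)
    =\kappa(y)+\sum_iz_i\Bigl(y_i+\sum_jy_j\Bigr)
\]
is affine, and is nonconstant unless all coordinates of \(y\) are equal. So
the autocorrelation of \((-1)^\kappa\) vanishes at all but two points, and
each squared Fourier coefficient is at most \(2^{1-m}\). By Parseval's
identity, \((-1)^\kappa\) has at least \(2^{m-1}\) nonzero coefficients.

Next let \(\chi(M)=(-1)^{|M\cap E_0|}\) be a sign character. We claim that
\begin{equation}\label{eq:expectation}
    \mathbb E\,\bigl\|\hat{\bar\chi}\bigr\|_0\le1,
\end{equation}
where the expectation is over the active squares. Call a square \emph{odd} if
it has an odd number of edges in \(E_0\), and suppose that exactly \(t\)
gadgets contain an odd square. Switching between the two matchings of an odd
square negates \(\chi\). So \(\bar\chi=0\) unless all odd squares are active,
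and this event has probability at most \(4^{-t}\).

Suppose that it occurs. The inactive squares then contribute a constant sign.
The indicator of an edge outside the squares is an affine function of \(z\).
In the gadget at \(L_i\cap L_j\), the indicator of each edge of the active
square has the form \((z_i+\varepsilon)(z_j+\varepsilon')\), which is
\(z_iz_j\) plus an affine function. It follows that
\[
    \bar\chi(z)=\pm(-1)^{\xi\cdot z}\prod(-1)^{z_iz_j}
\]
for some \(\xi\), where the product is over the \(t\) gadgets with an odd
square. Each factor of the product has four nonzero Fourier coefficients.
Thus \(\bar\chi\) has at most \(4^t\), and~\eqref{eq:expectation} follows.

Now let \(k=\pf(G_m)\), and write
\((-1)^{\cross}=\sum_{l=1}^k\lambda_l\chi_l\) with sign characters
\(\chi_l\). Then \((-1)^\kappa=\sum_l\lambda_l\bar\chi_l\) for every choice
of active squares. Therefore
\[
    2^{m-1}\le\sum_{l=1}^k\mathbb E\,\bigl\|\hat{\bar\chi}_l\bigr\|_0\le k .
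    \qedhere
\]
\end{proof}

\subsection{Complex weights}

The proof of~\eqref{eq:PS} uses that all weights are \(\pm1\). For complex
weights we use the standard rank method instead. The same argument will show
that the exponent in Theorem~\ref{thm:main}(iii) must depend on the class.
For \(t\ge2\), let \(\Theta_t\) consist of \(t\) disjoint edges \(u_jv_j\),
two vertices \(p_1,p_2\) adjacent to all \(u_j\), and two vertices
\(q_1,q_2\) adjacent to all \(v_j\).

\begin{proposition}\label{prop:complex}
For all \(r\ge1\) and \(t\ge2\),
\[
    \pfC(K_{3,3}^{\sqcup r})\ge(3/2)^r
    \qquad\text{and}\qquad
    \pfC(\Theta_t^{\sqcup r})\ge(t/2)^r .
\]
\end{proposition}

\begin{proof}
Both graphs are bipartite. Direct all edges from one color class to the
other, so that \(\sign_D\) is the sign of a permutation, up to a constant
factor \(\pm1\). Suppose that a linear map \(\Phi\) from functions on
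\(\cM(G)\) to matrices sends every character to a matrix of rank at most
\(2\), and sends \(\sign_D\) to a matrix of rank \(t\). Characters and signs
on \(G^{\sqcup r}\) are tensor products over the components. Applying
\(\Phi^{\otimes r}\) to a representation with \(k\) characters gives
\(t^r\le k2^r\). It remains to find \(\Phi\).

For \(K_{3,3}\), let \(\sigma_1,\sigma_2,\sigma_3\) be the even permutations
and \(\tau_1,\tau_2,\tau_3\) the odd ones. Put
\[
    \Phi(f)=
    \begin{pmatrix}
        f(\sigma_1)&-f(\tau_1)&0\\
        0&f(\sigma_2)&-f(\tau_2)\\
        -f(\tau_3)&0&f(\sigma_3)
    \end{pmatrix},
    \qquad
    \det\Phi(f)=\prod_if(\sigma_i)-\prod_if(\tau_i).
\]
Each of the two triples partitions the nine edges. So the determinant is zero
for a character, while it is \(\pm2\) for the sign.

For \(\Theta_t\) and \(j\ne l\), let \(M_{jl}\) be the perfect matching
containing \(p_1u_j\), \(p_2u_l\), \(q_1v_j\), \(q_2v_l\). Let \(M'_{jl}\) be
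obtained from it by exchanging the partners of \(q_1\) and \(q_2\). Put
\(\Phi(f)_{jl}=f(M_{jl})-f(M'_{jl})\) and \(\Phi(f)_{jj}=0\). For a character
with weights \(w\), put
\[
    \alpha_j=\frac{w_{p_1u_j}}{w_{u_jv_j}},\qquad
    \alpha'_j=\frac{w_{p_2u_j}}{w_{u_jv_j}},\qquad
    \omega=\prod_jw_{u_jv_j}.
\]
Then, for all \(j\) and \(l\) including \(j=l\),
\[
    \Phi(\chi)_{jl}
    =\omega\,\alpha_j\alpha'_l\,
     (w_{q_1v_j}w_{q_2v_l}-w_{q_2v_j}w_{q_1v_l}),
\]
so the rank is at most \(2\). Permuting the indices \(j\) acts by the same
permutation on both color classes, so all \(M_{jl}\) have the same sign. All
\(M'_{jl}\) have the opposite sign. Hence \(\Phi(\sign_D)\) has zero diagonal
and one nonzero constant off the diagonal, and its rank is \(t\).
\end{proof}

\section{Graphs Without Many Disjoint Copies of \texorpdfstring{\(K_{3,3}\)}{K33}}
\label{sec:structure}

This section proves the following structure theorem.

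\begin{theorem}\label{thm:structure}
For every \(r\ge1\) there is a constant \(c\) with the following property. If
\(G\) has no \(r\) disjoint subdivisions of \(K_{3,3}\), then there is a set
\(X\) of at most \(c\) vertices such that \(G-X\) reduces to a graph of Euler
genus at most \(c\).
\end{theorem}

It is a variant of the first theorem below, and we derive it from these two
results. The \emph{adhesion sets} of a tree decomposition are the
intersections of adjacent bags. The \emph{torso} of a bag is the subgraph it
induces, with each of its adhesion sets made into a clique.

\begin{theorem}[Robertson and Seymour~\cite{RSK}]\label{thm:RS}
For every \(k\) there is a constant \(c\) such that, if \(G\) has no \(k+1\)
disjoint subgraphs each of which is a subdivision of \(K_5\) or \(K_{3,3}\),
then deleting at most \(c\) vertices from \(G\) leaves a graph of Euler genus
at most \(2k\).
\end{theorem}

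\begin{theorem}[Thilikos and Wiederrecht~\cite{TW}]\label{thm:TW}
For every \(r\) there is a constant \(h\) such that every graph with no
\(K_{3,3}^{\sqcup r}\) minor has a tree decomposition with the following
properties. All adhesion sets have size at most \(h\), and every torso has a
set of at most \(h\) vertices whose deletion leaves a graph of Euler genus at
most \(h\).
\end{theorem}

In~\cite{TW} the excluded graph may be any minor of a \emph{shallow vortex
grid}. The grid of order \(k\ge3\) contains \(k\) disjoint copies of the
\(3\times4\) grid with top row \(p_1p_2p_3p_4\) and extra edges \(p_1p_3\) and
\(p_2p_4\). In each copy, contract the two middle vertices of the second row
to one vertex, and the other six vertices below the top row to another. The
result contains \(K_{3,3}\). So \(K_{3,3}^{\sqcup r}\) is such a minor.

\subsection{Heavy components and clean sets}

Fix \(r\ge2\) and a graph \(G\) with no \(r\) disjoint subdivisions of
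\(K_{3,3}\). We begin with the usual setup for Erd\H os--P\'osa arguments.
Call a subgraph \emph{heavy} if it is connected and contains \(r-1\) disjoint
subdivisions of \(K_{3,3}\). A subgraph disjoint from a heavy one is
\(K_{3,3}\)-free. In particular, any two heavy subgraphs meet.

In this subsection we assume, for some integer \(\theta\), that
\begin{equation}\label{eq:haven}
    \text{no set of fewer than \(\theta\) vertices meets every heavy
    subgraph.}
\end{equation}
For \(|Y|<\theta\), exactly one component of \(G-Y\) is then heavy. We denote
it by \(\beta(Y)\). If \(Y\subseteq Y'\), then
\(\beta(Y')\subseteq\beta(Y)\). Call \(Y\) \emph{clean} if, for every set
\(T\) of at most three vertices, the graph obtained from \(\beta(Y)\) by
contracting \(\beta(Y\cup T)\) to a single vertex is \(K_{3,3}\)-free.

\begin{lemma}\label{lem:clean}
There is a constant \(s=s(r)\) such that every set \(Y_0\) with
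\(|Y_0|+2s<\theta\) is contained in a clean set of size at most \(|Y_0|+s\).
\end{lemma}

\begin{proof}
Put \(p=18r\) and \(q=3p^3\). For \(j=q,q-1,\dots,1\) define
\[
    \rho_j=3q+\sum_{i>j}(3+3\rho_i),
    \qquad\text{and put}\qquad
    s=\sum_{j=1}^q(3+3\rho_j).
\]
Suppose that the conclusion fails. We find \(q\) disjoint subgraphs that each
lack one vertex of a \(K_{3,3}\) subdivision, link them to a common path, and
use them to complete one another in pairs.

\medskip\noindent
\emph{Step 1: the subgraphs.}
We construct \(Y_0\subseteq Y_1\subseteq\dots\subseteq Y_q\) with
\(|Y_j\setminus Y_{j-1}|\le3+3\rho_j\). The set \(Y_{j-1}\) is not clean. Let
\(T\) witness this, and put \(Y_j'=Y_{j-1}\cup T\). Take a subdivision of
\(K_{3,3}\) in the contracted graph. It uses the contracted vertex, because
\(\beta(Y_j')\) is heavy. Deleting that vertex from it leaves a connected
subgraph \(J_j\) of \(\beta(Y_{j-1})-\beta(Y_j')\). The two or three deleted
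edges come from edges of \(G\) with ends \(y_{j,1},y_{j,2},y_{j,3}\) in
\(\beta(Y_j')\), where repetitions are allowed. Thus:
\begin{equation}\label{eq:complete}
\parbox{0.85\textwidth}{if a connected set \(C\) avoids \(J_j\) and contains
\(y_{j,1},y_{j,2},y_{j,3}\), then \(V(J_j)\cup C\) induces a graph with a
\(K_{3,3}\) minor.}
\end{equation}

For a vertex set \(F\) of \(\beta(Y_j')\), let \(\rk_j(F)\) be the least size
of a vertex set \(S\) of \(\beta(Y_j')\) with \(|S|\le s\) and
\(F\cap\beta(Y_j'\cup S)=\emptyset\). Let it be \(\infty\) if there is no
such set. This function is monotone, and unions of witnesses are witnesses as
long as they have size at most \(s\). A single vertex has rank at most one,
and the whole of \(\beta(Y_j')\) has infinite rank. Growing a connected set
one vertex at a time, we therefore find connected sets
\(F_{j,i}\ni y_{j,i}\) of rank exactly \(\rho_j\), for \(i=1,2,3\). Their
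union \(F_j\) has rank at most \(3\rho_j\). Let \(S_j\) be a smallest witness
for \(F_j\), and put \(Y_j=Y_j'\cup S_j\).

The \emph{foot} \((j,i)\) is the component of \(\beta(Y_j')-\beta(Y_j)\) that
contains \(F_{j,i}\). The three feet of index \(j\) need not be distinct.
Together with \(J_j\) they lie in \(\beta(Y_{j-1})-\beta(Y_j)\). These \(q\)
regions are disjoint from one another and from \(B:=\beta(Y_q)\).

\medskip\noindent
\emph{Step 2: a common path.}
Some path \(Q\) in \(B\) meets every heavy subgraph of \(B\). This is a lemma
of Birmel\'e, Bondy, and Reed~\cite{BBR}, and we recall its proof. Consider
the paths in \(B\) whose last vertex is their only vertex in some heavy
subgraph \(H\subseteq B\). Choose one that meets as many heavy subgraphs of
\(B\) as possible. If it missed some \(H'\), we could extend it inside \(H\)
until it first reached \(H'\), a contradiction.

We claim that, for each foot \((j,i)\), there are \(3q\) disjoint paths in
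\(B\) from neighbors of the foot to \(Q\). Suppose that a set \(S\) of at most
\(s\) vertices separates a set \(F\) from \(Q\) in \(\beta(Y_j')\). The
connected graph \(\beta(Y_j'\cup S)\) contains \(\beta(Y_q\cup S)\), so it
meets \(Q\), and hence it avoids \(F\). Thus \(|S|\ge\rk_j(F)\). By Menger's
theorem, \(\beta(Y_j')\) contains \(\rho_j\) disjoint paths from \(F_{j,i}\) to
\(Q\), and also \(|S_j|\) disjoint paths from \(F_j\) to \(Q\). The vertex sets
that can be linked to \(Q\) by disjoint paths are the independent sets of a
matroid~\cite{Perfect}. So there are \(|S_j|\) disjoint paths from \(F_j\) to
\(Q\) of which at least \(\rho_j\) start in \(F_{j,i}\).

Since \(Q\subseteq\beta(Y_j)\), the set \(S_j\) separates \(F_j\) from \(Q\)
in \(\beta(Y_j')\). Each of these paths therefore has exactly one vertex in
\(S_j\). Consider a path that starts in \(F_{j,i}\). Up to and including its
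vertex in \(S_j\), it avoids \(\beta(Y_j)\), and so lies in the foot. The
rest of it lies in \(\beta(Y_j)\), and lies in \(B\) unless it meets
\(Y_q\setminus Y_j\). As \(|Y_q\setminus Y_j|\le\rho_j-3q\), the claim
follows.

Add to \(B\) a new vertex for each of the \(3q\) pairs \((j,i)\), adjacent to
the neighbors of that foot in \(B\). By the claim, fewer than \(3q\) vertices
cannot separate the new vertices from \(Q\). Menger's theorem now gives
\(3q\) disjoint paths in \(B\), one from a neighbor of each foot \((j,i)\),
each meeting \(Q\) exactly in its last vertex. We call them \emph{legs}.

\medskip\noindent
\emph{Step 3: pairing.}
Divide \(Q\) into \(p\) disjoint subpaths, each containing the ends of
\(3q/p\) legs. The \emph{type} of \(j\) is the ordered triple of subpaths on
which its legs end. We greedily choose \(r\) pairs of indices, such that the
two indices of a pair have the same type, and different pairs use no common
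subpath. At any stage at most \(3r\) subpaths have been used, and they contain
the ends of at most \(9rq/p=q/2\) legs. At least \(q/2>p^3\) indices avoid
them, and two of these have the same type. So the choice is possible.

For a chosen pair \((j,j')\), let \(C\) consist of the vertices of
\(J_{j'}\), of the feet and legs of \(j\) and \(j'\), and of the subpaths in
their type. This set is connected and avoids \(J_j\).
By~\eqref{eq:complete}, \(V(J_j)\cup C\) induces a graph with a \(K_{3,3}\)
minor. The \(r\) sets obtained in this way are disjoint, contrary to the
assumption on \(G\).
\end{proof}

\subsection{Removing the copies of \texorpdfstring{\(K_5\)}{K5}}

Let \(K\) be a subdivision of \(K_5\) in a graph \(G'\). We write \(b(K)\) for
its five vertices of degree four, and call the ten paths between them its
\emph{branches}. Say that \(K\) is \emph{isolated} in \(G'\) if every
component of \(G'-b(K)\) has at most two neighbors.

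In a \(K_{3,3}\)-free graph, every subdivision of \(K_5\) is isolated. Indeed,
by Wagner's theorem~\cite{Wagner}, such a graph is built from planar graphs
and copies of \(K_5\) by clique-sums of order at most two. No two vertices of
\(b(K)\) are separated by two other vertices, so \(b(K)\) lies in one summand.
That summand is nonplanar, and so it is a \(K_5\) with vertex set \(b(K)\).

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
We use induction on \(r\). A \(K_{3,3}\)-free component can be removed by one
reduction, which settles \(r=1\). Let \(r\ge2\). Take \(h\) from
Theorem~\ref{thm:TW} and \(s\) from Lemma~\ref{lem:clean}, and put
\(\theta=8h+2s+6\).

Suppose that a set \(Y\) with \(|Y|<\theta\) meets every heavy subgraph. Then
the induction hypothesis applies to every component of \(G-Y\), and all but at
most \(r-1\) of these components are \(K_{3,3}\)-free. The theorem follows in
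this case. We may therefore assume~\eqref{eq:haven}.

Take a tree decomposition as in Theorem~\ref{thm:TW}. Direct each edge of the
tree, with adhesion set \(A\), towards the side that contains \(\beta(A)\).
Let \(Z\) be the bag of a sink, and let \(W\) be its torso. Each component
\(P\) of \(G-Z\) lies beyond some adhesion set \(A\) of this bag, and is
disjoint from \(\beta(A)\). So \(P\) is not heavy, and \(N(P)\) is a clique of
\(W\) of size at most \(h\). In particular, every heavy subgraph meets \(Z\).

Delete at most \(h\) vertices from \(W\), and embed the rest in a surface of
Euler genus at most \(h\). While there is a noncontractible triangle, delete
its vertices and cut along it. This gives a set \(Y_0\subseteq Z\) with
\(|Y_0|\le7h\), and an embedding of \(W-Y_0\) of Euler genus at most \(h\) in
which every triangle is contractible. Extend \(Y_0\) to a clean set \(Y\) with
\(|Y|\le7h+s\), and put \(G'=\beta(Y)\). The other components of \(G-Y\) are
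\(K_{3,3}\)-free, so \(G-Y\) reduces to \(G'\).

If \(C=\beta(Y\cup A)\) for some set \(A\), and \(T\) is the set of neighbors
of \(C\) in \(G'\), then \(C=\beta(Y\cup T)\). Since \(Y\) is clean,
\begin{equation}\label{eq:clean}
    G'/C\text{ is \(K_{3,3}\)-free whenever }|T|\le3.
\end{equation}

\medskip\noindent
\emph{Claim 1. If a subdivision \(K\) of \(K_5\) in \(G'\) is not isolated,
then \(b(K)\subseteq Z\).}

Suppose that \(v\in b(K)\) lies in a component \(P\) of \(G-Z\). Put
\(C=\beta(Y\cup N(P))\), and let \(T\subseteq N(P)\setminus Y\) be its set of
neighbors in \(G'\). The graph \(C\) meets \(Z\) and avoids \(N(P)\), so it
avoids \(P\). A path of \(G\) between two vertices of \(Z\) with no inner
vertex in \(Z\) can be replaced by an edge of \(W\). Hence \(V(C)\cap Z\) is
connected in \(W-Y_0\), and contains a \(W\)-neighbor of every vertex of the
clique \(T\).

An embedded \(K_4\) whose triangles are all contractible lies in a disc, so
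each of its faces is incident with only three of its vertices. It follows
that \(|T|\le3\). Any two vertices of \(b(K)\) are joined by four internally
disjoint paths, and \(v\notin V(C)\cup T\). Hence \(b(K)\) avoids \(C\), and
every branch that meets \(C\) contains at least two vertices of \(T\).

If at most one branch meets \(C\), then \(G'/C\) contains a subdivision of
\(K_5\) on the same five vertices. It is still not isolated, since \(C\) lies
within one component of \(G'-b(K)\). This contradicts~\eqref{eq:clean}.

So two branches meet \(C\), and they share a vertex of \(T\). Label
\(b(K)=\{v_1,\dots,v_5\}\) so that these branches join \(v_1\) to \(v_2\) and to
\(v_3\). Then \(T\) consists of \(v_1\) and one more vertex from each of them.
Each of the six branches from \(\{v_4,v_5\}\) to \(\{v_1,v_2,v_3\}\) has at
most one vertex in \(T\), and so avoids \(C\). The union of \(C\) and the
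interiors of the first two branches is connected, is disjoint from these six
branches, and has \(v_1,v_2,v_3\) as neighbors. This gives a \(K_{3,3}\) minor
in \(G'/C\), again contradicting~\eqref{eq:clean}. Claim~1 is proved.

\medskip
By Claim~1, a non-isolated \(K\) yields a subdivision of \(K_5\) in \(W-Y_0\)
with vertex set \(V(K)\cap Z\). Since \(W-Y_0\) has Euler genus at most \(h\),
the graph \(G'\) has at most \(h\) disjoint non-isolated subdivisions of
\(K_5\).

Now reduce \(G'\) as long as possible, and let \(H\) be the result. By (R1) we
may fix a subdivision \(\widetilde H\subseteq G'\) of \(H\). Disjoint subgraphs
of \(H\) correspond to disjoint subgraphs of \(\widetilde H\).

\medskip\noindent
\emph{Claim 2. No subdivision of \(K_5\) in \(\widetilde H\) is isolated in
\(G'\).}

Suppose that \(K\subseteq\widetilde H\) is isolated. Note that
\(b(K)\subseteq V(H)\). The graph \(C=\beta(Y\cup b(K))\) is a component of
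\(G'-b(K)\), so its set \(T\subseteq b(K)\) of neighbors in \(G'\) has size at
most two. Let \(G''\) be obtained from \(G'-C\) by making \(T\) a clique. It is
a minor of \(G'/C\), so it is \(K_{3,3}\)-free by~\eqref{eq:clean}.

Let \(P\) be the vertex set of a component of \(H-T\) that contains a vertex of
\(b(K)\setminus T\). Consider the paths of \(\widetilde H\) that represent the
edges with an end in \(P\). After deleting \(T\), they form a connected
subgraph of \(G'-T\) with a vertex outside \(C\). So they avoid \(C\).
Therefore \(H[P\cup N_H(P)]\), with \(N_H(P)\subseteq T\) made into a clique,
is a minor of \(G''\). Thus \(H\) has a further reduction, a contradiction.
Claim~2 is proved.

\medskip
So \(H\) has at most \(h\) disjoint subdivisions of \(K_5\), and fewer than
\(r\) disjoint subdivisions of \(K_{3,3}\). Theorem~\ref{thm:RS} gives a set
\(X'\subseteq V(H)\), of size bounded in terms of \(r\), such that \(H-X'\) has
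Euler genus at most \(2(h+r)\). By (R2), the graph \(G-(Y\cup X')\) reduces to
\(H-X'\).
\end{proof}

\section{Consequences for Graph Classes}\label{sec:consequences}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The class \(\cC\) omits some complete graph. By Mader's theorem~\cite{Mader},
its members with at most \(n\) vertices have \(O(n)\) edges. They therefore
have only \(2^{O(n)}\) orientations, and \(\pf(\cC,n)\le2^{O(n)}\). Together
with~\eqref{eq:PS} for \(r=\lfloor n/6\rfloor\), this proves (i).

Now suppose that \(K_{3,3}^{\sqcup r}\notin\cC\). Let \(G\in\cC\) have at most
\(n\) vertices and maximum degree at most \(\Delta\), where \(1\le\Delta\le n\).
By Theorem~\ref{thm:structure}, there is a set \(X\) of \(O(1)\) vertices such
that \(G-X\) reduces to a graph \(H\) of Euler genus \(O(1)\).
Proposition~\ref{prop:upper}, the bound~\eqref{eq:GLT}, and
Lemma~\ref{lem:surfaces}(a) give
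\[
    \pf(G)\le(2\Delta)^{|X|}\,4^{\gamma(H)}=2^{O(\sqrt n)}.
\]
If \(\cC\) contains all cubic projective-planar graphs, then
Theorem~\ref{thm:projective}, with the largest odd \(m\) such that
\(16m(m-1)\le n\), gives \(\pf(\cC,n)\ge2^{\sqrt n/4-O(1)}\). This proves (ii).

Finally, suppose that \(\cC\) also omits a cubic projective-planar graph
\(\Pi\). By (R1), \(H\) contains no subdivision of \(\Pi\). Since \(\Pi\) is
cubic, \(H\) has no \(\Pi\) minor. Lemma~\ref{lem:surfaces}(b) and (R2) allow us
to add \(O(1)\) vertices to \(X\) so that
\begin{equation}\label{eq:tame}
    G-X\text{ reduces to a graph of orientable genus }O(1).
\end{equation}
Proposition~\ref{prop:upper} now gives \(\pf(G)\le(2\Delta)^{O(1)}\), which
proves both statements in (iii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:converse}]
(a) The orientable case is~\eqref{eq:GLT}. A non-orientable surface admits
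every projective-planar graph, but not every \(K_{3,3}^{\sqcup r}\). So
Theorem~\ref{thm:main}(ii) applies.

(b) One direction is~\eqref{eq:GLT}. Conversely, if the Pfaffian number is
bounded, the class is in case (iii), and~\eqref{eq:tame} holds for its members.
Reductions do not increase degrees. So in each reduction, the graph
\(G^+[P\cup N(P)]\) has at most two vertices of degree greater than three. It
contains no subdivision of \(K_5\) or \(K_{3,3}\), and is planar. Undoing the
reduction therefore does not increase the orientable genus. Restoring the at
most \(3|X|\) edges at \(X\) increases it by at most \(3|X|\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complex}]
The first statement follows from Proposition~\ref{prop:complex} and
\(\pfC\le\pf\). If \(\cC\) omits some \(K_{3,3}^{\sqcup r}\), then
Theorem~\ref{thm:structure}, Proposition~\ref{prop:upper},
and~\eqref{eq:Tesler} give \(\pfC(\cC,n)\le(2n)^c\,2^c\).
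\end{proof}

\begin{remark}
No single polynomial works in Theorem~\ref{thm:main}(iii) or
Theorem~\ref{thm:complex}. Let \(\cC\) be the minor-closed class of graphs that
become forests after deleting at most \(4r\) vertices. Its members have at most
\(4r\) disjoint cycles, so \(\cC\) is in case (iii). It contains
\(\Theta_t^{\sqcup r}\) for every \(t\). By Proposition~\ref{prop:complex},
\(\pf(\cC,n)\ge\pfC(\cC,n)=\Omega(n^r)\).
\end{remark}

\section{Discussion}

A minor-closed class has Pfaffian formulas with polynomially many terms if and
only if it omits both a disjoint union of copies of \(K_{3,3}\) and a
projective-planar graph. The first obstruction survives arbitrary complex
weights. The second is removed by the single weight \(\sqrt{-1}\).

Several questions remain. We have characterized bounded Pfaffian number only
for classes of bounded degree. For other classes the graphs \(\Theta_t\) are a
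further obstruction, and we do not know the complete list. Our theorems also
concern only proper classes, and do not determine the growth of
\(\pf(K_{n,n})\) or \(\pf(K_{2n})\), which is asked for in~\cite{PS}.

Finally, one can ask for a version for bipartite graphs and matching minors,
where classes may be dense. The graphs \(G_m\) are bipartite, so they rule out
an answer in terms of disjoint copies of \(K_{3,3}\) alone. Is the Pfaffian
number polynomially bounded for the bipartite graphs that exclude some
\(K_{3,3}^{\sqcup r}\) and some \(G_m\) as matching minors?

\end{document}
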